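\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}

\title{A short proof of the complexity inequality over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $P$ be a minimal parabolic subgroup of a connected reductive
  group $G$ over an infinite perfect field $k$. F.~Knop and
  V.~S.~Zhgoon showed that the $P$-complexity of a locally linear
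  $G$-variety bounds that of each $k$-dense $P$-stable subvariety. As
  a consequence, the $k$-points of a $k$-spherical variety lie in
  finitely many $P$-orbits. We give a short proof which needs neither
  a reduction to rank one nor a degeneration. Eigenfunctions on the
  subvariety are made invariant by means of an extremal weight
  vector, and the completeness of $G/P$ then bounds their
  transcendence degree. We also show by an example that the theorem
  fails over non-perfect fields.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider an action of a connected reductive group $G$ on a variety
$X$, all defined over a field $k$. When $k$ is algebraically closed, a
theorem of M.~Brion \cite{Brion} and E.~B.~Vinberg \cite{Vinberg} says
that a Borel subgroup with an open orbit in $X$ has only finitely many
orbits. More generally, Vinberg showed that the complexity, i.e., the
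codimension of a generic Borel orbit, cannot grow when one passes from
$X$ to a Borel stable subvariety.

For other fields, the role of the Borel subgroup is taken by a minimal
parabolic $k$-subgroup $P$. The real analogue of the finiteness
theorem was conjectured by T.~Matsuki \cite{Matsuki}, who reduced it
to groups of real rank one; for proofs see
\cite{Kimelfeld,Bien,KSch}. F.~Knop and V.~S.~Zhgoon then treated all
infinite perfect fields. Writing $c(Y/P)$ for the codimension of a
generic $P$-orbit in $Y$, their result \cite[Thm.~4.2]{KZ} is as
follows.

\begin{theorem}\label{thm:main}
  Let $k$ be an infinite perfect field and $X$ a locally linear
  $G$-variety. Then every $P$-stable subvariety $Y\subseteq X$ in
  which $Y(k)$ is dense satisfies
  \[
    c(Y/P)\le c(X/P).
  \]
  Among the closed subvarieties of this kind, only finitely many
  attain equality.
\end{theorem}

The case $c(X/P)=0$ gives their finiteness theorem
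\cite[Thm.~1.2, Cor.~1.3]{KZ}.

\begin{corollary}\label{cor:spherical}
  Assume in addition that $X$ is $k$-spherical, i.e., that it contains
  an open $P$-orbit. Then only finitely many $P$-orbits meet $X(k)$.
  If $k$ is a local field of characteristic zero, then $P(k)$ has
  finitely many orbits in $X(k)$.
\end{corollary}

Local linearity is recalled in Section~\ref{s:complexities}; it holds
for all normal varieties. It is a hypothesis of \cite[Thm.~4.2]{KZ},
and thereby an implicit one of \cite[Thm.~1.2]{KZ}, which is deduced
from that theorem. In \cite[Def.~2.2]{TZ} it is part of the definition
of a $k$-spherical variety. The further assumption of
\cite[Thm.~4.2]{KZ}, that $X(k)$ is dense in $X$, will not be needed.

Two methods have been used for results of this type. Brion and Vinberg
degenerate $X$ to a horospherical variety. Matsuki enlarges $Y$ one
simple root at a time, and Knop and Zhgoon follow him. For this they
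take the case of a $G$-stable $Y$ from \cite{KK}, and they analyze
actions of groups of $k$-rank one by means of blow-ups, quotients in
codimension one and a case distinction on stabilizers.

We compare $Y$ with $X$ in a single step. The difficulty is that a
$P$-eigenfunction on $Y$ need not come from one on $X$, and its weight
$\chi$ need not even be dominant. For $\chi=0$ there is a good
substitute: if $X$ is affine and $Y$ is closed, then every
$P$-invariant regular function on $Y$ is integral over the
$G$-invariants of $X$, because $G/P$ is complete. We reduce to this
case by replacing $Y\subseteq X$ with
\[
  Y\times Z\subseteq X\times C,
\]
where $C$ is the cone over the flag variety attached to $\chi$ and $Z$
is the cone over a Schubert variety which carries an eigenfunction of
weight $-\chi$. For instance, let $G=SL(2)$ act on the plane $X$, and
let $Y$ be the line $x_2=0$. No power of the function $x_1$ on $Y$
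extends to an eigenfunction on $X$. But here $Z=C$ is a second plane,
and $x_1z_2$ extends to the invariant $x_1z_2-x_2z_1$.

The ingredients have well-known sources. Multiplying by a flag variety
is the shifting trick from the theory of moment polytopes, see
D.~Mumford's appendix to \cite{Ness} and \cite{BrionMoment}.
V.~Guillemin and R.~Sjamaar \cite[\S3]{GS} applied it to Borel stable
subvarieties of complex manifolds. They also showed, analytically,
that non-dominant weights of eigensections on such a subvariety give
points of its moment image. The proper map which we use is G.~Kempf's
collapsing \cite{KempfColl}. The idea of producing $P$-eigenfunctions
with Kempf's instability theorem is due to F.~Knop and B.~Kr\"otz
\cite[\S3]{KK}. What appears to be new is the use of the pair
$Z\subseteq C$ to bound complexities. We do not discuss the Weyl group
actions of \cite{KZ}, which rest on the rank one analysis.

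Section~\ref{s:complexities} contains the definitions and the
classical theorems which we quote. The inequality is proved for affine
varieties in Section~\ref{s:affine}. In Section~\ref{s:general} we
deduce Theorem~\ref{thm:main} and its corollary, and we answer in the
negative the question in \cite[\S1]{KZ} whether perfectness can be
dropped.

\section{Complexities}\label{s:complexities}

Except in Remark~\ref{rem:imperfect}, the field $k$ is infinite and
perfect, and $K$ denotes its algebraic closure. Varieties are
absolutely irreducible and are identified with their sets of
$K$-points. Since $k$ is perfect, a function, a linear subspace or a
closed subset is defined over $k$ as soon as it is Galois stable. A
$k$-variety $Y$ is \emph{$k$-dense} if it is the closure of $Y(k)$.

A $G$-variety $X$ over $k$ is \emph{locally linear} if each of its
$k$-points has a $G$-stable open $k$-neighborhood which embeds,
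equivariantly and over $k$, into the projective space $\P(W)$ of a
finite dimensional $G$-module $W$. Normal varieties have this property
by Sumihiro's theorem.

If a connected linear algebraic group $H$ acts on a variety $X$, its
\emph{complexity} is
\begin{equation}\label{eq:complexity}
  c(X/H):=\trdeg_K K(X)^H=\dim X-\max_{x\in X}\dim Hx.
\end{equation}
The second equality is Rosenlicht's theorem \cite[Thm.~2]{Rosenlicht},
and the points where the maximum is attained form an open set. If the
action is defined over $k$, then $K(X)^H$ is spanned by $k(X)^H$, by
Galois descent. So $c(X/H)=\trdeg_k k(X)^H$, which is the definition
used in \cite{KZ}. An \emph{eigenfunction of weight $\chi$} is a
non-zero $f\in K[X]$ with $f(gx)=\chi(g)^{-1}f(x)$ for all $g\in H$
and $x\in X$.

From \cite{BorelTits} we use that the minimal parabolic $k$-subgroups
of $G$ are conjugate and that $P=MAU$. Here $U$ is the unipotent
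radical, $L=MA$ is a Levi $k$-subgroup, $A$ is a split torus which is
central in $L$, and $M$ is a connected reductive $k$-group which is
\emph{anisotropic}: every $k$-homomorphism $\G_m\to M$ is trivial.

Finally, we need two basic facts of geometric invariant theory.
Elements of the symmetric power $S^mE$ are regarded as polynomials on
$E^*$.

\begin{theorem}\label{thm:GIT}
  Let $H$ be a connected reductive group, $E$ a finite dimensional
  $H$-module, and $\epsilon\in E^*$.
  \begin{enumerate}
  \item[i)] {\rm(Haboush \cite{Haboush}, see \cite[App.~1.C]{MFK})} If
    $0\notin\overline{H\epsilon}$, then $F(\epsilon)\ne0$ for some
    $F\in(S^mE)^H$ with $m\ge1$.
  \item[ii)] {\rm(Kempf \cite[Cor.~4.3]{Kempf})} If
    $0\in\overline{H\epsilon}$ and $H$, $E$, $\epsilon$ are defined
    over $k$, then there is a $k$-homomorphism $\lambda:\G_m\to H$
    with $\lim_{t\to0}\lambda(t)\epsilon=0$.
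  \end{enumerate}
\end{theorem}

\section{The affine case}\label{s:affine}

Rational points enter the inequality only through the first lemma. In
characteristic zero it is contained in \cite[\S3]{KK}.

\begin{lemma}\label{lemma:eigen}
  Let $Y$ be a $k$-dense affine $P$-variety and $c:=c(Y/P)$. Then
  there are $P$-eigenfunctions $h_0,\ldots,h_c\in k[Y]$ with a common
  weight $\chi$, defined over $k$, such that
  $h_1/h_0,\ldots,h_c/h_0$ are algebraically independent over $K$.
\end{lemma}

\begin{proof}
  Choose a transcendence basis $f_1,\ldots,f_c\in k(Y)^P$ of $K(Y)^P$.
  The ideal
  \[
    I:=\{h\in K[Y]\mid hf_1,\ldots,hf_c\in K[Y]\}
  \]
  is non-zero, $P$-stable and defined over $k$. It suffices to find a
  $P$-eigenfunction $h_0\in I\cap k[Y]$. Its weight is then defined
  over $k$, and we put $h_i:=h_0f_i$.

  Since $U$ is unipotent, $I^U\ne0$. The weight spaces of the split
  torus $A$ in $I^U$ are $M$-stable and defined over $k$. So one of
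  them contains a finite dimensional $M$-module $E\ne0$ defined over
  $k$. As $Y$ is $k$-dense, evaluation at a suitable $y\in Y(k)$ is a
  non-zero $k$-rational element $\epsilon\in E^*$. As $M$ is
  anisotropic, Theorem~\ref{thm:GIT}\,ii) shows that
  $0\notin\overline{M\epsilon}$. Hence $F(\epsilon)\ne0$ for some
  $F\in(S^mE)^M$ with $m\ge1$. The space $(S^mE)^M$ is defined over
  $k$, so $F$ can be chosen $k$-rational. Let $h_0$ be its image under
  the multiplication map $S^mE\to I$. Then $h_0$ is fixed by $M$ and
  $U$, it is an eigenvector for $A$, and $h_0(y)=F(\epsilon)\ne0$.
\end{proof}

The second lemma deals with weight zero. It is a statement over $K$.

\begin{lemma}\label{lemma:integral}
  Let $X$ be an affine $G$-variety and $Y\subseteq X$ a closed
  $P$-stable subvariety. Then $K[Y]^P$ is integral over the image of
  $K[X]^G$. In particular, $\trdeg K[Y]^P\le\trdeg K[X]^G$.
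\end{lemma}

\begin{proof}
  Let $f\in K[Y]^P$. Since $G\to G/P$ has local sections,
  \[
    \widetilde Y:=\{(gP,x)\in G/P\times X\mid g^{-1}x\in Y\}
  \]
  is closed in $G/P\times X$, and $\tilde f(gP,x):=f(g^{-1}x)$ is a
  regular function on it. This function is $G$-invariant. The morphism
  $\widetilde Y\to X$ is projective, so the regular functions on
  $\widetilde Y$ form a finite $K[X]$-module
  \cite[Thm.~II.5.19]{Hartshorne}. Therefore $\tilde f$ is a root of a
  monic polynomial $q\in K[X][t]$, say of degree $n$.

  It remains to make the coefficients invariant. Let
  $E\subseteq K[X][t]$ be the finite dimensional span of the
  $G$-translates of $q$. Every element of $E$ has degree at most $n$
  and has $\tilde f$ as a root. The coefficient of $t^n$ is a non-zero
  $G$-invariant linear form $\epsilon:E\to K$. By
  Theorem~\ref{thm:GIT}\,i) there is $F\in(S^mE)^G$ with $m\ge1$ and
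  $F(\epsilon)=1$. The multiplication map $S^mE\to K[X][t]$ sends $F$
  to a monic polynomial of degree $mn$ which has coefficients in
  $K[X]^G$ and has $\tilde f$ as a root. Now restrict this equation to
  $\{eP\}\times Y$.
\end{proof}

\begin{proposition}\label{prop:affine}
  Let $X$ be an affine $G$-variety over $k$ and $Y\subseteq X$ a
  closed, $k$-dense, $P$-stable subvariety. Then $c(Y/P)\le c(X/P)$.
\end{proposition}

\begin{proof}
  Take $c$, $h_0,\ldots,h_c$ and $\chi$ from Lemma~\ref{lemma:eigen},
  and let $T\subseteq L$ be a maximal torus defined over $k$. Over
  $K$, choose a Borel subgroup $B'\supseteq T$ of $G$ for which
  $\chi|_T$ is dominant; it need not lie in $P$. Let $V$ be the simple
  $G$-module with highest weight $\chi|_T$ relative to $B'$, and let
  $v$ be a highest weight vector. The line $Kv$ is stable under the
  parabolic subgroup
  \[
    Q:=\big\langle\,T,\ U_\alpha\ \big|\
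    \langle\chi,\alpha^\vee\rangle\ge0\,\big\rangle\supseteq B',
  \]
  where the $U_\alpha$ are the root subgroups of $G$. Since $T$ and
  $\chi$ are defined over $k$, so is $Q$. Thus $Q$ contains a
  conjugate of $P$, whence
  \begin{equation}\label{eq:QP}
    c(X/Q)\le c(X/P).
  \end{equation}

  Let $\ell\in V^*$ be the linear form with $\ell(v)=1$ which vanishes
  on all $T$-weight spaces other than $Kv$. We claim that
  \begin{equation}\label{eq:ell}
    \ell(pv)=\chi(p)\quad\text{for all }p\in P.
  \end{equation}
  Indeed, being a character of $L$, the weight $\chi$ is orthogonal to
  the coroots of $L$. So $L\subseteq Q$, and $L$ acts on $Kv$ by a
  character. This character agrees with $\chi$ on $T$, hence on $L$.
  For $u\in U$, the weights occurring in $uv-v$ have the form
  $\chi+\gamma$, where $\gamma$ is a non-empty sum of roots of $U$.
  Such a sum is non-zero, so $\ell(uv)=1$. Since $P=UL$, the claim
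  follows.

  Now consider the closed irreducible cones
  \[
    Z:=\overline{P\cdot Kv}\ \subseteq\
    C:=\overline{G\cdot Kv}\ \subseteq\ V.
  \]
  By \eqref{eq:ell} we have $\ell(pz)=\chi(p)\ell(z)$ for all $p\in P$
  and $z\in P\cdot Kv$, hence for all $z\in Z$. Consequently, the
  $c+1$ functions $h_i(y)\ell(z)$ on $Y\times Z$ are $P$-invariant.
  They are algebraically independent, because the ratios
  $h_i/h_0\in K(Y)$, $1\le i\le c$, are so and $h_0\ell$ is
  transcendental over $K(Y)$. This gives the first inequality of
  \begin{align*}
    c+1&\le\trdeg K[Y\times Z]^P\le\trdeg K[X\times C]^G\\
       &\le c\big((X\times Kv)/Q\big)\le c(X/Q)+1.
  \end{align*}
  The second is Lemma~\ref{lemma:integral} for
  $Y\times Z\subseteq X\times C$. For the third, note that the
  $G$-translates of $X\times Kv$ are dense in $X\times C$, so
  restriction embeds $K[X\times C]^G$ into $K[X\times Kv]^Q$. The
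  fourth follows from \eqref{eq:complexity}, since
  $\dim Q(x,z)\ge\dim Qx$. Together with \eqref{eq:QP} we obtain
  $c\le c(X/P)$.
\end{proof}

\section{The general case}\label{s:general}

What remains is formal. The step from the inequality to finiteness is
the same noetherian argument as in \cite[Lemma~4.1]{KZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Complexity and $k$-density are unaffected by passing to a dense
  stable open subset or to a closure. Using local linearity at a point
  of $Y(k)$, we may therefore assume that $Y\subseteq X$ are closed in
  some $\P(W)$. Let $\hat Y\subseteq\hat X\subseteq W$ be their affine
  cones. The group $G\times\G_m$ acts on $\hat X$, the second factor
  by scalars, and $\hat Y$ is stable under its minimal parabolic
  $k$-subgroup $\hat P:=P\times\G_m$. Moreover, $\hat Y$ is $k$-dense
  because $k$ is infinite. We have $K(\hat X)^{\hat P}=K(X)^P$ and
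  $K(\hat Y)^{\hat P}=K(Y)^P$. So Proposition~\ref{prop:affine} yields
  $c(Y/P)\le c(X/P)$.

  Return to the given $X$, and let $\mathfrak B$ be the set of its
  closed, $k$-dense, $P$-stable subvarieties $Y$ with $c(Y/P)=c(X/P)$.
  Suppose that $\mathfrak B$ is infinite. Among the closed subsets of
  $X$ which contain infinitely many members of $\mathfrak B$, choose a
  minimal one, $S$. By minimality, $S$ is irreducible and the members
  which it contains have dense union in $S$. So $S$ is $P$-stable and
  $k$-dense. Let $S'\subsetneq S$ be the closed set of points whose
  $P$-orbit is not of maximal dimension in $S$. If $Y\in\mathfrak B$
  satisfies $Y\subsetneq S$ and $Y\not\subseteq S'$, then
  \eqref{eq:complexity} and the first part give
  \[
    c(Y/P)<c(S/P)\le c(X/P),
  \]
  which is absurd. Thus $S'$ contains infinitely many members of
  $\mathfrak B$, contrary to the choice of $S$.
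\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spherical}]
  The group $P(k)$ is dense in $P$ by \cite[Cor.~18.3]{Borel}. So for
  $x\in X(k)$ the variety $\overline{Px}$ is $k$-dense, and its
  complexity is $0=c(X/P)$. By Theorem~\ref{thm:main} there are
  finitely many such closures, and an orbit is determined by its
  closure. If $k$ is local of characteristic zero, each set $(Px)(k)$
  is a finite union of $P(k)$-orbits by \cite[Cor.~6.4]{BorelSerre}.
\end{proof}

\begin{remark}\label{rem:imperfect}
  Both statements fail over the non-perfect field
  $k=\mathbb F_p((t))$. Let $D$ be a central division algebra of
  degree $p$ over $k$. The group $G=GL(1,D)$ has no proper parabolic
  $k$-subgroup, so $P=G$. The $p$-th power map makes $k$ an extension
  of degree $p$ of itself, and every extension of degree $p$ of the
  local field $k$ splits $D$, see \cite[Ch.~XIII, \S3]{Serre}. Hence
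  the Frobenius twist of $G$ is $k$-isomorphic to $GL(p)$, and the
  relative Frobenius is a $k$-homomorphism $G\to GL(p)$ which is
  bijective on $K$-points. Through it, $G$ acts by left multiplication
  on the space $X$ of $p\times p$-matrices. The invertible matrices
  form an open orbit. But the kernel of a matrix is constant along
  orbits, and each of the infinitely many subspaces of $k^p$ is the
  kernel of an element of $X(k)$. So infinitely many $P$-orbits meet
  $X(k)$. Related examples of complete homogeneous varieties, also
  built from division algebras of degree $p$, were given by M.~Brion,
  M.~Maccan and S.~Srimathy \cite{BMS}.
\end{remark}

\begin{thebibliography}{MFK94}

\bibitem[Bie93]{Bien} F.~Bien, \emph{Orbits, multiplicities and
    differential operators}, Contemp. Math. \textbf{145} (1993),
  199--227.

\bibitem[Bor91]{Borel} A.~Borel, \emph{Linear algebraic groups}, 2nd
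  ed., Springer, 1991.

\bibitem[BS64]{BorelSerre} A.~Borel, J.-P.~Serre,
  \emph{Th\'eor\`emes de finitude en cohomologie galoisienne},
  Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[BT65]{BorelTits} A.~Borel, J.~Tits, \emph{Groupes
    r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem[Bri86]{Brion} M.~Brion, \emph{Quelques propri\'et\'es des
    espaces homog\`enes sph\'eriques}, Manuscripta Math. \textbf{55}
  (1986), 191--198.

\bibitem[Bri87]{BrionMoment} M.~Brion, \emph{Sur l'image de
    l'application moment}, Lecture Notes in Math. \textbf{1296},
  Springer, 1987, 177--192.

\bibitem[BMS26]{BMS} M.~Brion, M.~Maccan, S.~Srimathy, \emph{Complete
    homogeneous varieties over a field}, arXiv:2610.21497.

\bibitem[GS06]{GS} V.~Guillemin, R.~Sjamaar, \emph{Convexity theorems
    for varieties invariant under a Borel subgroup},
  arXiv:math/0504537.

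\bibitem[Hab75]{Haboush} W.~J.~Haboush, \emph{Reductive groups are
    geometrically reductive}, Ann. of Math. \textbf{102} (1975),
  67--83.

\bibitem[Har77]{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry},
  Springer, 1977.

\bibitem[Kem76]{KempfColl} G.~Kempf, \emph{On the collapsing of
    homogeneous bundles}, Invent. Math. \textbf{37} (1976), 229--239.

\bibitem[Kem78]{Kempf} G.~Kempf, \emph{Instability in invariant
    theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[Kim87]{Kimelfeld} B.~Kimelfeld, \emph{Homogeneous domains on
    flag manifolds}, J. Math. Anal. Appl. \textbf{121} (1987),
  506--588.

\bibitem[KK16]{KK} F.~Knop, B.~Kr\"otz, \emph{Reductive group
    actions}, arXiv:1604.01005.

\bibitem[KZ20]{KZ} F.~Knop, V.~S.~Zhgoon, \emph{Complexity of actions
    over perfect fields}, arXiv:2006.11659.

\bibitem[KS16]{KSch} B.~Kr\"otz, H.~Schlichtkrull, \emph{Finite orbit
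    decomposition of real flag manifolds}, J. Eur. Math. Soc.
  \textbf{18} (2016), 1391--1403.

\bibitem[Mat91]{Matsuki} T.~Matsuki, \emph{Orbits on flag manifolds},
  Proc. ICM (Kyoto, 1990), Math. Soc. Japan, 1991, 807--813.

\bibitem[MFK94]{MFK} D.~Mumford, J.~Fogarty, F.~Kirwan,
  \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Nes84]{Ness} L.~Ness, \emph{A stratification of the null cone
    via the moment map}, with an appendix by D.~Mumford, Amer. J.
  Math. \textbf{106} (1984), 1281--1329.

\bibitem[Ros56]{Rosenlicht} M.~Rosenlicht, \emph{Some basic theorems
    on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Ser79]{Serre} J.-P.~Serre, \emph{Local fields}, Springer,
  1979.

\bibitem[TZ26]{TZ} D.~A.~Timashev, V.~S.~Zhgoon, \emph{Connecting
    orbits in spherical varieties over arbitrary fields via
    one-parameter subgroups}, arXiv:2612.18919.

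\bibitem[Vin86]{Vinberg} \`E.~B.~Vinberg, \emph{Complexity of actions
    of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986),
  1--11.

\end{thebibliography}

\end{document}
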